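# On the number of mid-gap singlets in the $J_1$–$J_2$ model of CaV$_4$O$_9$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using a world-line expansion and an entropy inequality, we prove that the $J_1$–$J_2$ model on the 1/5 depleted square lattice has singlets inside its spin gap in the thermodynamic limit, and we bound their number. Let the couplings between plaquettes be $\lambda$ times those inside a plaquette. For $\lambda\le 1/11$ the spin gap is open at every $J_2/J_1$, even where the singlet gap closes. For $1/2+O(\lambda)<J_2/J_1<2-O(\lambda)$ it contains at least $c(N/\ln N)^k$ singlets, $N$ being the number of spins. At $J_2=J_1$ the exponent $k$ is 7 for $\lambda=1/20$ and grows as $\lambda^{-2}$. For $J_2/J_1<1/2-O(\lambda)$ there are no mid-gap singlets. All constants are explicit. The uniform model $\lambda=1$ is outside the range of these bounds. For it we prove an exact crossing of the two lowest singlets on arbitrarily large clusters.

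---

The spin gap of CaV$_4$O$_9$ [1] has made the frustrated Heisenberg model on the 1/5 depleted square lattice a standard example of a non-magnetic state in two dimensions [2]. Albrecht, Mila and Poilblanc [3] noticed that its lowest excitation need not be a triplet. On a cluster of 32 spins they found singlets below the first triplet for $0.49<J_2/J_1<0.7$, and they proposed to use such states to measure the frustration. Exact diagonalization cannot decide whether these levels survive in a large system, or how many there are.

We allow the couplings inside a plaquette, $J_1,J_2\ge0$, to differ from those between plaquettes, $J_1',J_2'\ge0$. The plaquettes $P$ form a square lattice with unit vectors $e_1,\dots,e_4$. These vectors and the four spins 1/2 of a plaquette are numbered anticlockwise, modulo 4. The Hamiltonian is
$$H=\sum_P h_P+\sum_b V_b ,\tag{1}$$
where
$$h_P=J_1\sum_{i=1}^4\vec S_{P,i}\cdot\vec S_{P,i+1}+J_2\sum_{i=1}^2\vec S_{P,i}\cdot\vec S_{P,i+2}+{\rm const},$$
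and, for the link $b$ joining $P$ to $P'=P+e_i$,
$$V_b=J_1'\,\vec S_{P,i}\cdot\vec S_{P',i+2}+J_2'\left(\vec S_{P,i-1}\cdot\vec S_{P',i+2}+\vec S_{P,i}\cdot\vec S_{P',i+1}\right).$$
The constant makes the lowest eigenvalue of $h_P$ zero. A cluster $\Lambda$ is any set of $M=N/4$ plaquettes in the plane or on a torus, each link joining two distinct plaquettes. When a value of $\lambda$ is quoted, $J_1'=\lambda J_1$ and $J_2'=\lambda J_2$.

The low-energy spectrum has since been approached in several ways. Series expansions were developed in Ref. [4], and sharp singlet modes were proposed as a test between competing Hamiltonians in Ref. [5]. Kotov, Zhitomirsky and Sushkov [6] derived a second-order effective Hamiltonian for $J_2\approx J_1$. It predicts that the singlets become gapless and condense into a dimerized phase (see also Ref. [7]) while the triplets stay gapped.

Rigorous results come from perturbation theory about a unique product state [8]. If the decoupled system has gap 1 and the local perturbations have norm $\phi<c_1$, every excitation energy lies within a relative distance $c_2\phi$ of an unperturbed one. This settles the order of the lowest levels at fixed $J_2/J_1\neq 1/2,1,2$ and sufficiently small $\lambda$. The explicit version for qubits [9] requires the total coupling per site to be below $2^{-17}$ times the gap.

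Two points have remained open. First, the gap entering these theorems is at most $2|J_1-J_2|$. Their range therefore shrinks to nothing at $J_2=J_1$, where the singlets are lowest, and they do not establish even a spin gap there. Second, no controlled count of the singlets is available in that region, where the ground state itself is not under control.

To address both points, we use arguments which need no knowledge of the ground state. Before the constant is added, a plaquette has the following levels:

- a singlet $s$ at $-2J_1+J_2/2$, and a singlet $d$ at $-3J_2/2$;
- one triplet at $-J_1+J_2/2$, and two at $-J_2/2$;
- a quintet at $J_1+J_2/2$.

Its singlet gap is thus $\epsilon=2|J_1-J_2|$ and its spin gap is $J=\max(J_1,J_2)$. We define
$$v=\tfrac12\sqrt{J_1'^2+4J_2'^2},\qquad w=\max(J_1',J_2')+J_2',$$
$$\gamma=\sqrt{(J-w)(J-w-8v)},\qquad \delta=\frac{3w^2}{J-6v},\qquad \omega_0=\epsilon+2\delta .\tag{2}$$
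Let $E_0$ be the ground-state energy, $\Delta_T$ the excitation energy of the lowest state of non-zero spin, and $\Delta_S$ the distance between the two lowest singlets. Let ${\cal N}(E)$ be the number of levels not exceeding $E_0+E$. Levels are counted with multiplicity.

Suppose that $w+8v<J$. This is true for all $J_2/J_1$ if $\lambda<1/(2+4\sqrt5)$, and in particular if $\lambda\le1/11$. We shall prove the following for every cluster.

**(A)** *The gaps satisfy*
$$\gamma\le\Delta_T\le J+\delta,\qquad \Delta_S\le\epsilon+\delta .\tag{3}$$
*In particular, the two lowest states are singlets if $\epsilon+\delta<\gamma$.*

**(B)** *If $k\ge1$ is an integer, $k\omega_0<E<\Delta_T$ and $M\ge2$, then*
$${\cal N}(E)\ge\left[\Big(1-\frac{k\omega_0}{E}\Big)^2\frac{M}{72\,k\ln M}\right]^k ,\tag{4}$$
*and all these states are singlets.*

**(C)** *If $72v+\delta<J$ and $\epsilon>J+36v+\delta$, the ground state is unique and no other singlet lies below the first triplet.*

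The main result is (B). By (A), it applies whenever $k\omega_0<\gamma$. Table I gives some values.

| $J_2/J_1$ | $\lambda$ | $\gamma/J_1$ | $\omega_0/J_1$ | $k$ |
|---|---|---|---|---|
| 0.6 | 0.03 | 0.853 | 0.817 | 1 |
| 0.7 | 0.05 | 0.722 | 0.659 | 1 |
| 0.9 | 0.05 | 0.668 | 0.279 | 2 |
| 1 | 0.07 | 0.448 | 0.222 | 2 |
| 1 | 0.05 | 0.638 | 0.0903 | 7 |
| 1 | 0.02 | 0.8659 | 0.0111 | 78 |
| 1.3 | 0.05 | 0.846 | 0.715 | 1 |

*Table I. Values from Eq. (2), with $\gamma$ rounded down and $\omega_0$ rounded up, and the largest $k$ such that $k\omega_0<\gamma$.*

Let us start with some local estimates. Write $V_b=V_b^x+V_b^y+V_b^z$. The operator $V_b^x+V_b^y$ is an open XY chain of four spins with couplings $J_2',J_1',J_2'$. By the Jordan–Wigner transformation, its norm is half the sum of the singular values of $\left(\begin{smallmatrix}J_1'&J_2'\\J_2'&0\end{smallmatrix}\right)$, which is $v$. Adding the three rotated copies of this operator gives $\|V_b\|\le3v/2$.

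In a configuration of the $S^z$ we have $|V_b^z|\le(|J_1'\pm J_2'|+J_2')/4$. The upper sign applies when spins $i$ and $i-1$ of $P$ are parallel. Unless $P$ is fully polarized, at least two of its sides carry antiparallel spins, and then
$$\sum_{b\ni P}|V_b^z|\le w .\tag{5}$$

Let $p_P$ project on the two singlets of $P$, and put $V_P=\sum_{b\ni P}V_b$. Rotational invariance gives $p_PV_Pp_P=0$ and $p_PV_P^\mu V_P^\nu p_P=0$ for $\mu\ne\nu$. Together with Eq. (5), this yields $\|V_Pp_P\|^2\le3w^2$. If a unit vector has a component of norm $y$ outside the range of $p_P$, the mean value of $h_P+V_P$ is therefore at least $(J-6v)y^2-2\sqrt3\,wy$. Hence
$$h_P+V_P\ge-\delta .\tag{6}$$

We can now compare $\Lambda$ with the cluster obtained by removing a set $Y$ of plaquettes:
$$E_0\le E_0(\Lambda\setminus Y),\qquad E_0(\Lambda\setminus P)\le E_0+\delta .\tag{7}$$
The first inequality is variational, with the lowest singlet placed on each plaquette of $Y$. The second follows from Eq. (6).

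We next turn to the spin gap. The idea is to expand only the world lines which carry a conserved parity through the whole time interval, and to resum everything else exactly. It is in the spirit of the random-walk bounds for classical spins and of the world-line proof of a Mott gap for bosons [10], but it needs no positivity of the weights. An analogous gap above possibly gapless neutral excitations, the charge gap of the Hubbard model, has recently been proved by Grover [11].

Since the bound will be used twice, we state it in general form. Let each plaquette carry a parity operator $r_P$ with eigenvalues $\pm1$, and let ${\cal H}=K+\sum_bT_b$ be a sum of Hermitian terms. We assume that $K$ commutes with every $r_P$, that $T_b$ reverses the parities at the two ends of $b$ and no others, and that $\|T_b\|\le t$. Let $G$ be a projector commuting with all these operators, and put $R=\prod_Pr_P$ and $Q_Y=\prod_{P\in Y}(1-r_P)/2$.

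*Suppose that, for some $u>8t$ and every non-empty $Y$,*
$$Q_Y{\cal H}Q_Y\ge E_*+u|Y|\quad\text{on the range of }GQ_Y .\tag{8}$$
*Then every eigenstate with $G=1$ and $R=-1$ has an energy*
$$E\ge E_*+\sqrt{u(u-8t)} .\tag{9}$$

To prove this, expand $e^{-\beta{\cal H}}$ in powers of the $T_b$ and resolve the identity at time 0 into parity patterns. The series converges absolutely. Each term, or history, is specified by the initial pattern and by a list of links and times.

Draw a vertical segment wherever a plaquette is odd, and a horizontal rung for each $T_b$. Exactly one segment ends at each end of a rung, so the drawing consists of disjoint loops and open lines. Call a line *crossing* if it joins time 0 to time $\beta$. Every other line has zero or two ends at time 0. The value of $R$ in a history with $n_c$ crossing lines is therefore
$$(-1)^{n_c}=\sum_{\cal F}(-2)^{|{\cal F}|},$$
where ${\cal F}$ runs over all subsets of the crossing lines. Exchanging the sums gives
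$$e^{-\beta{\cal H}}(R-1)=\sum_{{\cal F}\ne\emptyset}(-2)^{|{\cal F}|}\,W({\cal F}).\tag{10}$$
Here the sum includes integration over the rung times of ${\cal F}$, and $W({\cal F})$ is the sum of all histories containing the lines ${\cal F}$.

Let ${\cal F}$ have rungs $b_1,\dots,b_m$ in chronological order. They cut $[0,\beta]$ into intervals of lengths $l_0,\dots,l_m$, during which ${\cal F}$ occupies non-empty sets $Y_0,\dots,Y_m$. A history contains ${\cal F}$ precisely when it has these rungs and all plaquettes of $Y_j$ are odd throughout interval $j$. Summing over the remaining rungs rebuilds an exponential in each interval:
$$W({\cal F})=(-1)^mU_mT_{b_m}\cdots U_1T_{b_1}U_0,\qquad U_j=Q_{Y_j}e^{-l_jQ_{Y_j}{\cal H}Q_{Y_j}} .$$
By Eq. (8),
$$\|W({\cal F})G\|\le e^{-\beta E_*}\prod_{\ell\in{\cal F}}t^{n(\ell)}e^{-u|\ell|},$$
where the line $\ell$ has $n(\ell)$ rungs and total vertical length $|\ell|$. Let $Z$ be the sum of $t^{n(\ell)}e^{-u|\ell|}$ over single crossing lines. If we drop the condition that lines avoid each other, the families of $j$ lines have total weight at most $Z^j/j!$. Applying Eq. (10) to the eigenstate, we get
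$$2e^{-\beta E}\le e^{-\beta E_*}\left(e^{2Z}-1\right).\tag{11}$$

It remains to bound $Z$. A crossing line with $n$ rungs starts on one of $M$ plaquettes and chooses one of at most four links at each rung. Its segments have lengths $\tau_0,\dots,\tau_n$ and time directions $\xi_j=\pm1$, with $\xi_n=1$ and $\sum_j\xi_j\tau_j=\beta$. For $0<\mu<\sqrt{u(u-8t)}$ we write
$$e^{-u|\ell|}=e^{-\mu\beta}\prod_{j=0}^ne^{-(u-\xi_j\mu)\tau_j}.$$
We bound the last factor by 1 and integrate freely over $\tau_0,\dots,\tau_{n-1}$, which determine the rung times with unit Jacobian. This gives
$$Z\le Me^{-\mu\beta}\sum_{n\ge0}\theta^n,\qquad\theta=4t\Big(\frac1{u-\mu}+\frac1{u+\mu}\Big)<1 .$$
Letting $\beta\to\infty$ at fixed $M$ in Eq. (11) shows that $E\ge E_*+\mu$, and Eq. (9) follows.

To obtain (A), take ${\cal H}=H$, $G=1$, $r_P=(-1)^{S_P^z}$ with $S^z_P$ the magnetization of $P$, and $T_b=V_b^x+V_b^y$. Then $t=v$. The projector $Q_Y$ eliminates every $T_b$ touching $Y$. An odd plaquette has $S^z_P=\pm1$, so that $h_P\ge J$ and Eq. (5) applies. By Eq. (7), condition (8) holds with $E_*=E_0$ and $u=J-w$. Every multiplet of non-zero spin has a member with $S^z=1$, for which $R=-1$. Hence $\Delta_T\ge\gamma$.

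In particular, a ground state of $\Lambda\setminus P$ is a singlet. Multiplying it by the lowest triplet of $P$, or by either singlet of $P$, gives trial states between which $V_P$ has no matrix elements. By Eq. (7), there is a triplet with energy at most $E_0+J+\delta$, and there are two singlets with energy at most $E_0+\epsilon+\delta$. This completes the proof of (A).

We now count the singlets in the gap. We shall show that putting one plaquette in a random singlet costs little energy, but leads out of any small subspace with probability at least about 1/2. The low-energy subspace must then be large.

Depolarization was used to bound densities of states by Gharibian *et al.* [12], who act on the ground state and obtain the optimal behaviour up to a constant factor in the exponent. To get the exponent itself, we act on all states below a given energy and proceed in steps. The entropy argument below is adapted from the de Finetti theorems of Ref. [13].

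Let $\sigma_P^a$, $a=1,2,3$, be Pauli matrices on the two singlets of $P$, extended by zero to its other states. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms.

*For any projectors $\Pi_1\le\Pi_2$ of ranks $1\le D_1\le D_2$,*
$$\frac1{MD_1}\sum_{P,a}\|\Pi_2\sigma_P^a\Pi_1\|_2^2\le1+\kappa,\qquad\kappa=12\sqrt{\frac{2D_2\ln D_2}{MD_1}} .\tag{12}$$

To see this, put $\rho=\frac12(\Pi_1/D_1+\Pi_2/D_2)$ and order the plaquettes. On each of them the six positive operators $(1\pm\sigma^a)/6$ add up to the identity and define a measurement. For a string $z$ of outcomes on the plaquettes preceding $P$, let $F_z$ be the product of the corresponding operators, and set
$$\pi_z={\rm Tr}\,\rho F_z,\qquad\rho_z=\frac{\rho^{1/2}F_z\rho^{1/2}}{\pi_z},\qquad n_z^a=\frac{{\rm Tr}\,\rho F_z\sigma_P^a}{\pi_z}.$$
If $\pi_z=0$ we put $n_z^a=0$ and omit $z$ from averages. The $n_z^a$ are mean values of the $\sigma_P^a$ in a state of $P$, so $\sum_a(n_z^a)^2\le1$. If $z'$ is $z$ followed by the outcome $(a,\pm)$ on $P$, then
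$$\pi_{z'}(\rho_{z'}-\rho_z)=\pm\tfrac16\,\rho^{1/2}F_z(\sigma_P^a-n_z^a)\rho^{1/2}.\tag{13}$$

Let $I_P$ be the decrease of the mean von Neumann entropy of $\rho_z$ when the outcome on $P$ is added. These decreases telescope, and the entropy of $\rho$ is at most $\ln D_2$, so $\sum_PI_P\le\ln D_2$. Since $\rho_z$ is the average of its successors $\rho_{z'}$, $I_P$ is also the mean relative entropy of $\rho_{z'}$ with respect to $\rho_z$. Pinsker's inequality and convexity then give
$$\sum_{z'}\pi_{z'}\|\rho_{z'}-\rho_z\|_1\le\sqrt{2I_P}.$$
Define $X_P^a=\sum_zn_z^aF_z$. By Eq. (13) and the triangle inequality,
$$\sum_a\|\rho^{1/2}(\sigma_P^a-X_P^a)\rho^{1/2}\|_1\le3\sqrt{2I_P}.$$
The matrix $\rho$ commutes with $\Pi_j$ and is at least $1/(2D_j)$ on its range. Therefore
$$\sum_a\|\Pi_2(\sigma_P^a-X_P^a)\Pi_1\|_1\le6\sqrt{2D_1D_2I_P}.\tag{14}$$

The operators $X_P^a$ behave like the components of a classical vector. Indeed, $\sum_z(n_z^a-X_P^a)F_z(n_z^a-X_P^a)\ge0$ gives $(X_P^a)^2\le\sum_z(n_z^a)^2F_z$, whence $\sum_a(X_P^a)^2\le1$. It follows that $\sum_a\|\Pi_2X_P^a\Pi_1\|_2^2\le D_1$. Any two operators of norm at most 1 satisfy $\|A\|_2^2\le\|B\|_2^2+2\|A-B\|_1$, so Eq. (14) implies
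$$\sum_a\|\Pi_2\sigma_P^a\Pi_1\|_2^2\le D_1+12\sqrt{2D_1D_2I_P}.$$
Averaging over $P$ and using the concavity of the square root proves Eq. (12).

Now choose $E\ge0$ and $\omega>\omega_0$ with $E+\omega<\Delta_T$. Let $\Pi_1$ and $\Pi_2$ project on the levels not exceeding $E_0+E$ and $E_0+E+\omega$. Both ranges contain only singlets. Start from the state $\Pi_1/D_1$, pick a plaquette at random, and replace its state by $p_P/2$. The mean value of $h_P+V_P$ becomes $\epsilon/2$, and the other terms of $H$ are unaffected. By Eq. (6), the mean energy rises by at most $\epsilon/2+\delta=\omega_0/2$.

This replacement has the Kraus operators $p_P/2$, $\sigma_P^a/2$ and $|i\rangle\langle j|/\sqrt2$, where $i$ runs over the two singlets of $P$ and $j$ over a basis of its other states. Operators of the last kind vanish when averaged over spin rotations, so they have no matrix elements between total singlets. The others are Hermitian. The transition probabilities between eigenstates in $\Pi_1$ are thus symmetric, and these transitions make no net contribution to the energy.

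Transitions to $\Pi_2-\Pi_1$ raise the energy, and transitions out of $\Pi_2$ raise it by more than $\omega$. By Eq. (12), the probability of ending in $\Pi_2$ is
$$\frac1{4MD_1}\sum_P\Big(\|\Pi_2p_P\Pi_1\|_2^2+\sum_a\|\Pi_2\sigma_P^a\Pi_1\|_2^2\Big)\le\frac{2+\kappa}4 .$$
Consequently $\omega(2-\kappa)/4\le\omega_0/2$, or $\kappa\ge2(1-\omega_0/\omega)$. In terms of the number of levels,
$${\cal N}(E+\omega)\ln{\cal N}(E+\omega)\ge cM\,{\cal N}(E),\qquad c=\frac1{72}\Big(1-\frac{\omega_0}\omega\Big)^2.\tag{15}$$

For $E$ as in (B), we apply Eq. (15) $k$ times with $\omega=E/k$, starting from ${\cal N}(0)\ge1$. This gives ${\cal N}(E)[\ln{\cal N}(E)]^k\ge(cM)^k$. If ${\cal N}(E)\le M^k$, the logarithm is at most $k\ln M$ and Eq. (4) follows. If ${\cal N}(E)>M^k$, Eq. (4) holds trivially. This proves (B).

The exponent in Eq. (4) cannot be raised in general. For decoupled plaquettes, with $k\epsilon<E<\min(J,(k+1)\epsilon)$, one has exactly ${\cal N}(E)=\sum_{j\le k}\binom Mj$. At $J_2=J_1$, Eq. (2) gives $k\simeq1/(24\lambda^2)$ for small $\lambda$. The proof is the same whether the ground state is unique, dimerized or critical.

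Let us next show that a sizeable frustration is necessary, which is statement (C). We use two copies of the system, with spins $\vec S$ and $\vec S'$, and take sums and differences as in Ginibre's method [14]. Let ${\cal H}=H+H'$, let $r_P$ exchange the two copies of $P$, and let $G$ project on zero total spin. The antisymmetrized product of the two lowest singlets has $G=1$, $R=-1$ and energy $2E_0+\Delta_S$.

Each bond splits as
$$\vec S_i\cdot\vec S_j+\vec S_i'\cdot\vec S_j'=\tfrac12(\vec S_i+\vec S_i')\cdot(\vec S_j+\vec S_j')+\tfrac12(\vec S_i-\vec S_i')\cdot(\vec S_j-\vec S_j').$$
Accordingly $V_b+V_b'=V_b^++V_b^-$, where $V_b^+$ conserves all parities and $T_b=V_b^-$ reverses those at both ends of $b$. These are the even and odd parts of $V_b+V_b'$ under one $r_P$, so $\|V_b^\pm\|\le3v$.

Under the assumptions of (C) we can choose $\eta$ such that
$$36v+\delta<\eta<\min(\epsilon-J,\;J-36v).$$
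Since $w\le3v$, we have $\gamma\ge J-11v>\eta$. On the range of $Q_Y$,
$$Q_Y{\cal H}Q_Y\ge{\cal H}_{\Lambda\setminus Y}+\sum_{P\in Y}(h_P+h_P')-12v|Y| .\tag{16}$$
An antisymmetric state of a doubled plaquette has $h_P+h_P'\ge\min(\epsilon,J)=J$. By Eq. (7), the right-hand side of Eq. (16) is at least $2E_0+(J-12v)|Y|$.

When $Y$ is a single plaquette and $G=1$, this bound can be raised by $\eta$. There are two cases.

- If the doubled plaquette has total spin zero, either it is the antisymmetric combination of $s$ and $d$, with energy $\epsilon$, or both copies are magnetic, with energy at least $2J$. Both values exceed $J+\eta$.
- If it has non-zero spin, so has the rest of the doubled system. At least one copy of $\Lambda\setminus Y$ is then magnetic, which costs an additional $\gamma>\eta$ by (A).

Condition (8) therefore holds for $|Y|=1$ and for $|Y|\ge2$, with $E_*=2E_0+2\eta$, $u=J-\eta-12v$ and $t=3v$. Equation (9) gives
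$$\Delta_S\ge2\eta+u-24v=J+\eta-36v>J+\delta .$$
Since there is a triplet within $J+\delta$ of the ground state, (C) is proved. It applies for instance at $J_2/J_1=1/4$, $\lambda=0.02$.

Finally, we consider the crossing between a $d$-wave singlet and the ground state, which was seen on 16 sites in Ref. [3] and regarded there as probably peculiar to that cluster. On another family of clusters, a singlet crossing is unavoidable at any coupling strength.

**(D)** *Take an open cluster of $L\times L$ plaquettes with $L$ odd, and any $\lambda\ge0$, including $\lambda=1$. There is a ratio $0<J_2/J_1<\infty$ at which $\Delta_S=0$.*

The proof uses the rotation ${\cal R}$ by $\pi/2$ about the central plaquette, as in the argument of Yao and Kivelson [15]. We also need the Lieb–Mattis theorem [16]: a connected bipartite spin-1/2 antiferromagnet with equal sublattices has a unique ground state, which is a singlet.

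For $J_2=0$ the lattice is bipartite, and each plaquette has two sites on each sublattice. For $J_1=0$ it is bipartite again, the sublattices being the even and odd columns of the underlying square lattice. Each connected component is then a union of plaquette diagonals and has equal sublattices. In both cases the ground state is a unique singlet for all $\lambda\ge0$. By continuity, its eigenvalue under ${\cal R}$ can be read off at $\lambda=0$.

For $J_2=0$ this state is a product of $s$ singlets, and ${\cal R}=1$. For $J_1=0$ it is a product of the singlets $d=[13][24]$, where $[ij]$ is a valence bond. Each of them changes sign under ${\cal R}$, so ${\cal R}=(-1)^{L^2}=-1$. Along the path $J_1=1-x$, $J_2=x$, the difference between the lowest singlet energies with ${\cal R}=1$ and with ${\cal R}\ne1$ is continuous and changes sign. It vanishes somewhere, which proves (D).

For $\lambda\le1/11$, the singlet gap of these clusters thus closes exactly while the spin gap stays at least $\gamma$. Statements (A) and (B) therefore cover couplings that no expansion about a unique gapped ground state can reach. For $\lambda=1$ we obtain only an alternative: either a magnetic ground state occurs at the crossing, or the two lowest states are singlets in an open interval of $J_2/J_1$. We have not proved a spin gap for the uniform model.

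These results give a precise form to the proposal of using mid-gap singlets to measure exchange integrals. When $72v+\delta<J$, their presence implies $2|J_1-J_2|\le J+36v+\delta$, and their absence implies $2|J_1-J_2|\ge\gamma-\delta$, for a sample of any size. CaV$_4$O$_9$ itself is now believed to have a dominant $J_2'$ [17], so it lies outside our range and we make no prediction for it. In a magnet of weakly coupled plaquettes with $J_2$ close to $J_1$, on the other hand, the spin gap contains a number of singlets which grows as a high power of the system size.

---

[1] S. Taniguchi *et al.*, J. Phys. Soc. Jpn. **64**, 2758 (1995).

[2] K. Ueda, H. Kontani, M. Sigrist and P. A. Lee, Phys. Rev. Lett. **76**, 1932 (1996); O. A. Starykh *et al.*, Phys. Rev. Lett. **77**, 2558 (1996).

[3] M. Albrecht, F. Mila and D. Poilblanc, Phys. Rev. B **54**, 15856 (1996); cond-mat/9606120.

[4] W. H. Zheng, M. P. Gelfand, R. R. P. Singh, J. Oitmaa and C. J. Hamer, Phys. Rev. B **55**, 11377 (1997).

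[5] M. P. Gelfand and R. R. P. Singh, cond-mat/9705122.

[6] V. N. Kotov, M. E. Zhitomirsky and O. P. Sushkov, cond-mat/0001282.

[7] S. Sachdev and N. Read, Phys. Rev. Lett. **77**, 4800 (1996).

[8] T. Kennedy and H. Tasaki, Commun. Math. Phys. **147**, 431 (1992); D. A. Yarotsky, math-ph/0411042, Theorem 1.

[9] S. Bravyi, D. DiVincenzo and D. Loss, arXiv:0707.1894, Theorem 1.

[10] M. E. Fisher, Phys. Rev. **162**, 480 (1967); D. Brydges, J. Fröhlich and T. Spencer, Commun. Math. Phys. **83**, 123 (1982); M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[11] T. Grover, arXiv:2612.19847.

[12] S. Gharibian, F. Le Gall, R. Mataraarachchi and S. Tamaki, arXiv:2609.34532.

[13] F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **353**, 469 (2017); F. G. S. L. Brandão, M. Piani and P. Horodecki, Nat. Commun. **6**, 7908 (2015).

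[14] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[15] H. Yao and S. A. Kivelson, Phys. Rev. Lett. **105**, 166402 (2010); arXiv:1008.1065.

[16] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[17] W. E. Pickett, Phys. Rev. Lett. **79**, 1746 (1997); W. H. Zheng, J. Oitmaa and C. J. Hamer, cond-mat/9807249.
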